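# A direct proof of completeness and decidability for modal logics of non-$k$-colourable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapirovsky axiomatized the modal logics, with the difference modality, of non-$k$-colourable digraphs, graphs and connected graphs. He proved that they have the exponential finite model property and are decidable. We derive all of these results from one finite construction, starting from the axioms. A maximal set of types that can consistently coexist gives the required countermodel directly, with the difference modality interpreted by true inequality. The proof uses no canonical model, filtration, p-morphism or earlier completeness theorem.

## 1. The theorem

A *digraph* is a pair $(V,R)$ with $V\neq\varnothing$ and $R\subseteq V\times V$. Loops are allowed and count as edges. A *graph* is a digraph with $R$ symmetric. A digraph is *$k$-colourable* if some map $V\to\{0,\dots,k-1\}$ gives different values to the two ends of every edge.

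Formulas are built from variables using $\bot$, $\to$ and two diamonds, $\Diamond$ and $D$. (The second is often written $\langle\neq\rangle$.) Their boxes are $\Box$ and $[D]$. Put
$$\exists a:=Da\vee a,\qquad \forall a:=[D]a\wedge a.$$
The number of subformulas of $\varphi$ is denoted by $\ell(\varphi)$.

In a digraph, $v$ is a *$\Diamond$-successor* of $u$ if $uRv$, and a *$D$-successor* of $u$ if $v\neq u$. For $M\in\{\Diamond,D\}$, the formula $Ma$ is true at $u$ if $a$ is true at some $M$-successor of $u$. A formula is *valid* in a digraph if it is true at every vertex under every valuation.

The logic $\mathsf K_{\neq}$ is the least normal bimodal logic containing
$$\text{(D1)}\ \ p\to[D]Dp,\qquad \text{(D2)}\ \ DDp\to\exists p,\qquad \text{(D3)}\ \ \Diamond p\to\exists p.$$
The further axioms are
$$\begin{aligned}
\chi_k&:\quad \forall\bigvee_{i<k}\Big(p_i\wedge\bigwedge_{j<k,\ j\neq i}\neg p_j\Big)\to\exists\bigvee_{i<k}(p_i\wedge\Diamond p_i),\\
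\mathsf B&:\quad p\to\Box\Diamond p,\\
\mathsf{Con}&:\quad \exists p\wedge\exists\neg p\to\exists(p\wedge\Diamond\neg p).
\end{aligned}$$

**Theorem.** *Let $k\ge 0$, and let $L$ and $\mathcal C$ be given by a row of this table.*

| | Normal logic $L$ | $\mathcal C$: all non-$k$-colourable … |
|---|---|---|
| 1 | $\mathsf K_{\neq}+\chi_k$ | digraphs |
| 2 | $\mathsf K_{\neq}+\{\chi_k,\mathsf B\}$ | graphs |
| 3 | $\mathsf K_{\neq}+\{\chi_k,\mathsf B,\mathsf{Con},\Diamond\top\}$ | connected graphs with at least one edge |
| 4 | $\mathsf K_{\neq}+\{\chi_k,\mathsf B,\mathsf{Con},\Diamond\top,D\top\}$ | connected graphs with at least two vertices |

*For every formula $\varphi$ the following are equivalent:*

- *(i) $\varphi\in L$;*
- *(ii) $\varphi$ is valid in every member of $\mathcal C$;*
- *(iii) $\varphi$ is valid in every member of $\mathcal C$ with at most $2^{\ell(\varphi)}$ vertices.*

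*Hence $L$ is the logic of $\mathcal C$, has the exponential finite model property, and is decidable.*

Since $\chi_0$ is a tautology, the case $k=0$ covers the logics without a colouring axiom.

## 2. Previous work and what is new

Hughes [5] expressed non-colourability by modal formulas. Goldblatt, Hodkinson and Venema [4] used such formulas to solve Fine's canonicity problem. Balbiani, Tinchev and Vakarelov [1] studied colourability in a contact language without nested modalities. Completeness for the difference modality goes back to Segerberg [7] and de Rijke [3]. For connectedness axioms, see Shehtman [9].

Rows 1–3 are due to Shapirovsky [8, Theorems 1–4], with rows 1 and 2 forming his main result. The split into rows 3 and 4 corrects a small oversight in [8], explained in Section 4.

His is the only previous proof I know. It passes through four models.

1. It takes the canonical model. Sahlqvist canonicity gives the frame conditions for (D1)–(D3) and $\mathsf B$.
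2. It passes to a point-generated submodel, so that distinct points are $D$-related.
3. It filters this submodel and proves that the quotient is non-$k$-colourable and, where required, connected.
4. It duplicates points to turn the second relation into inequality. It then applies the p-morphism lemma and proves non-colourability and connectedness again for the new graph.

The related general method of stable logics [2] also rests on filtration.

**What is new is the proof.** We build only the final graph. The first proof relies on four inductions on formulas: the canonical truth lemma, invariance under generated submodels, the filtration lemma and the p-morphism lemma. Here there is one induction, given in full, and each graph property is checked once. Neither Lindenbaum's lemma nor canonicity is needed. Completeness and the size bound come from the same countermodel in all four rows.

Three ideas are borrowed:

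- Drawing an edge from $s$ to $t$ when $s\wedge\Diamond t$ is consistent is the method of Kozen and Parikh [6].
- Representing a repeated type by two points is standard for the difference modality [3, 7].
- Substituting unions of types into $\chi_k$ and $\mathsf{Con}$ is also how [8] uses these axioms.

The Kozen–Parikh construction alone fails for inequality. The formula $p\wedge\neg Dp$ can belong to many consistent types, but it is true at no more than one vertex. Our remedy is to test consistency against a single formula $\delta$, which asserts the existence of a maximal set of types, much as an S5 normal form lists the types that occur. Edges are tested against $\delta$ one at a time. We never need to show that they are jointly consistent, so no ambient model is required.

## 3. The proof

Besides propositional logic, we use only the basic rules of normal modal logics. Diamonds and boxes are monotone. Diamonds distribute over finite disjunctions and boxes over finite conjunctions, including the empty ones. Finally, $[M]a\wedge Mb\to M(a\wedge b)$ is a theorem, where $[M]$ is the box of $M$.

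**Proposition.** *Let $L\supseteq\mathsf K_{\neq}$ be a normal logic and let $\varphi\notin L$. There is a digraph $G$ with at most $2^{\ell(\varphi)}$ vertices in which $\varphi$ is not valid, such that:*

- *(a) if $\chi_k\in L$, then $G$ is not $k$-colourable;*
- *(b) if $\mathsf B\in L$, then $G$ is a graph;*
- *(c) if $M\top\in L$, where $M\in\{\Diamond,D\}$, then every vertex has an $M$-successor;*
- *(d) if $\mathsf B,\Diamond\top,\mathsf{Con}\in L$, then $G$ is connected.*

Write $\vdash a$ for $a\in L$, and call $a$ *consistent* if $\neg a\notin L$.

### The construction

Let $\Gamma$ be the set of subformulas of $\varphi$. A *type* is a subset $t\subseteq\Gamma$, which we identify with the formula
$$\bigwedge_{\psi\in t}\psi\ \wedge\bigwedge_{\psi\in\Gamma\setminus t}\neg\psi .$$
By propositional logic, exactly one type holds, and each $\psi\in\Gamma$ is equivalent to the disjunction of the types containing it.

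As $\neg\varphi$ is consistent, some consistent type $t_0$ omits $\varphi$. Then $\exists t_0$ is consistent too. Choose a maximal set $X$ of types such that $t_0\in X$ and
$$\delta:=\bigwedge_{t\in X}\exists t\quad\text{is consistent.}$$

Call a formula $a$ *possible* if $\delta\wedge a$ is consistent. Consequences of $\delta$ are possible, and so are consequences of possible formulas. A finite disjunction is possible iff one of its disjuncts is.

Define the digraph $G$ and a valuation as follows.

- For each $t\in X$ take one vertex of type $t$. Take a second one if $t\wedge Dt$ is possible.
- There is an edge from a vertex of type $s$ to a vertex of type $t$ (perhaps the same vertex) iff $s\wedge\Diamond t$ is possible.
- A variable is true at a vertex iff it belongs to the type of that vertex.

### The digraph refutes $\varphi$

**Lemma 1.** *If $Da$, $\exists a$ or $\Diamond a$ is possible, then so is $a$. The possible types are exactly the members of $X$.*

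*Proof.* By (D2), $\vdash D\exists t\to\exists t$. So (D1), with $\exists t$ for $p$, gives $\vdash\exists t\to[D]\exists t$. Hence $\vdash\delta\to[D]\delta$, and therefore
$$\vdash\delta\wedge Da\to D(\delta\wedge a).$$
Thus if $a$ is impossible, so is $Da$. Then so is $\exists a$, and by (D3) so is $\Diamond a$.

In particular, a type $t$ is possible iff $\exists t$ is. By the maximality of $X$, this holds iff $t\in X$. ∎

**Lemma 2.** *Let $u$ be a vertex of type $s$, let $t$ be any type, and let $M\in\{\Diamond,D\}$. Then $u$ has an $M$-successor of type $t$ iff $s\wedge Mt$ is possible.*

*Proof.* If $t\notin X$, both sides fail, by Lemma 1. Let $t\in X$. If $M=\Diamond$, or if $M=D$ and $t=s$, the claim is the definition of $G$.

If $M=D$ and $t\ne s$, both sides hold. Indeed, a vertex of type $t$ exists and differs from $u$. Also $\delta$ implies $Dt\vee t$ and $s$ implies $\neg t$, so the consistent formula $\delta\wedge s$ implies $Dt$. ∎

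**Lemma 3.** *A formula of $\Gamma$ is true at a vertex $u$ iff it belongs to the type $s$ of $u$.*

*Proof.* We use induction on the formula. The case of variables holds by definition. The cases $\bot$ and $\to$ hold because $s$ is consistent. For $M\psi\in\Gamma$,
$$\begin{aligned}
u\models M\psi
&\iff u\text{ has an $M$-successor of some type }t\ni\psi &&\text{(induction)}\\
&\iff s\wedge Mt\text{ is possible for some type }t\ni\psi &&\text{(Lemma 2)}\\
&\iff s\wedge M\psi\text{ is possible} &&\text{(distributivity)}\\
&\iff M\psi\in s.
\end{aligned}$$
The last step holds because $s$ is possible and has $M\psi$ or its negation as a conjunct. ∎

So $\varphi$ is false at a vertex of type $t_0$.

### The digraph has the required properties

**(a)** Suppose $G$ has a proper $k$-colouring. Then $k\geq1$. Give each type in $X$ the colour of one of its vertices, and give all other types colour $0$. Let $a_i$ be the disjunction of the types of colour $i$.

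Substitute $a_i$ for $p_i$ in $\chi_k$. It is a tautology that exactly one $a_i$ holds, so the premise is a theorem. Hence
$$\vdash\exists\bigvee_{i<k}(a_i\wedge\Diamond a_i).$$
By Lemma 1 and distributivity, $s\wedge\Diamond t$ is possible for some types $s,t$ of the same colour. Both lie in $X$, again by Lemma 1. The vertices that gave $s$ and $t$ their colour are then the ends of a monochromatic edge, a contradiction.

**(b)** Axiom $\mathsf B$ gives $\vdash s\wedge\Diamond t\to\Diamond(t\wedge\Diamond s)$. By Lemma 1, if $s\wedge\Diamond t$ is possible then so is $t\wedge\Diamond s$.

**(c)** From $\vdash M\top$ we get $\vdash\bigvee_t Mt$, where $t$ ranges over all types. So for each $s\in X$ some $s\wedge Mt$ is possible. Apply Lemma 2.

**(d)** By (b) and (c), $G$ is a graph in which every vertex has a neighbour. Vertices of the same type have the same neighbours, so they lie in the same component.

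Suppose a component $C$ is not all of $G$. Let $a$ be the disjunction of the types occurring in $C$. Some member of $X$ occurs in $C$ and some member does not, so $\delta$ implies $\exists a\wedge\exists\neg a$. By $\mathsf{Con}$ and Lemma 1, $a\wedge\Diamond\neg a$ is possible. Hence $s\wedge\Diamond t$ is possible for a type $s$ that occurs in $C$ and a type $t$ that does not. By Lemma 2 an edge leaves $C$, a contradiction.

**Size.** Suppose $\Gamma$ contains $\bot$ or an implication. Whether this formula belongs to a consistent type is determined by which other formulas do. So $|X|\le2^{\ell(\varphi)-1}$, and $G$ has at most $2^{\ell(\varphi)}$ vertices.

Otherwise $\varphi$ is a variable preceded by zero or more diamonds, so it is false under the empty valuation. In this case replace $G$ by the two-vertex digraph with all four edges, which satisfies the conclusions of (a)–(d). This proves the Proposition. ∎

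### Proof of the Theorem

(i)⇒(ii). The formulas valid in a digraph form a normal logic, so it suffices to check the axioms. Axioms (D1)–(D3) are valid in every digraph, and $\mathsf B$ is valid in every graph. The premise of $\chi_k$ says that the $p_i$ assign exactly one colour to each vertex, and its conclusion says that some edge is monochromatic. Axiom $\mathsf{Con}$ is valid in connected graphs, because a path from a $p$-vertex to a $\neg p$-vertex has a step from $p$ to $\neg p$. In rows 3 and 4 every vertex has a neighbour, so $\Diamond\top$ is valid. In row 4 there are at least two vertices, so $D\top$ is valid.

(ii)⇒(iii) is trivial.

(iii)⇒(i). If $\varphi\notin L$, the Proposition gives a digraph with at most $2^{\ell(\varphi)}$ vertices that refutes $\varphi$. By (a)–(d) it belongs to $\mathcal C$.

Condition (iii) can be checked by a finite search, so $L$ is decidable. ∎

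## 4. Two remarks

**The one-vertex graph.** Theorem 4 of [8] pairs the logic of row 3 with the class of row 4. However, a single vertex with a loop validates the logic of row 3 and refutes $D\top$, which is valid in every graph with at least two vertices. One must therefore either admit this graph or add the axiom $D\top$. Rows 3 and 4 prove both corrected statements. The finite model property and decidability results of [8] are unaffected.

**Graphs without loops.** A remark in [8] treats loop-free graphs by means of the axiom $\Diamond p\to Dp$, which is valid in every loop-free digraph. Our construction covers this variant in all four rows.

Add the axiom to $L$ and put $m=\max(2,k+1)$. When $t\wedge Dt$ is possible, take $m$ vertices of type $t$ instead of two. Then delete all loops.

If $t\wedge\Diamond t$ is possible, the new axiom makes $t\wedge Dt$ possible, so the vertices of type $t$ form an $m$-clique. As $m\ge2$, Lemma 2 still holds, and so do Lemma 3, (b) and (c). As $m>k$, this clique gives the contradiction in (a) when $s=t$. In (d), two vertices of the same type are adjacent or have a common neighbour, and the rest of the argument is unchanged.

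So the extended logic is the logic of the loop-free members of $\mathcal C$. It has countermodels with at most $m\,2^{\ell(\varphi)}$ vertices and is decidable.
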